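\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Pbd}{P_{\mathrm{bd}}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title{A short proof of the periodicity of the Lindenbaum numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg proved that if the universe of sets embeds nontrivially and elementarily into itself, then from some point on, the Lindenbaum number \(\theta_\alpha\) is a strong limit cardinal exactly when \(\alpha\) is even. We give a short, self-contained proof of his theorem. It uses no coding lemma, no forcing, and none of the structure theory of complete ultrafilters under choiceless large cardinal axioms.
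\end{abstract}

\section{Introduction}
For sets \(X\) and \(Y\), the notation \(X\leq^* Y\) means that \(X\) is the range of a partial function on \(Y\). Let \(\aleph^*(X)\) be the least ordinal \(\eta\) such that \(\eta\nleq^* X\). The \emph{Lindenbaum numbers} are the cardinals
\[\theta_\alpha=\sup_{x\in V_\alpha}\aleph^*(x).\]
In particular \(\theta_{\alpha+1}=\aleph^*(V_\alpha)\). A cardinal \(\theta\) is a \emph{strong limit} if \(\theta\nleq^* P(\eta)\) for every \(\eta<\theta\). The \emph{even} ordinals are those of the form \(\gamma+2n\), with \(\gamma\) a limit ordinal and \(n<\omega\). The Axiom of Choice is not assumed. Our purpose is to give a new proof of the main theorem of \cite{Continuum}.

\begin{thm*}[Goldberg]
Suppose \(j:V\to V\) is a nontrivial elementary embedding. If \(\gamma\) is a sufficiently large limit ordinal and \(n<\omega\), then:
\begin{enumerate}[(1)]
\item \(\theta_{\gamma+2n}\) is a strong limit cardinal.
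\item \(\theta_{\gamma+2n+1}\leq^* P(\theta_{\gamma+2n})\), and so \(\theta_{\gamma+2n+1}\) is not a strong limit cardinal.
\end{enumerate}
\end{thm*}

We keep Goldberg's overall strategy. An undefinability theorem limits how much of \(j\) can be defined from a small parameter together with parameters in the range of \(j\). An analysis of the ultrafilters derived from \(j\) shows that if the theorem failed, too much of \(j\) would be definable.

In \cite{Continuum}, the undefinability theorem is proved using Vop\v{e}nka forcing, an ultraproduct of models \(\mathrm{HOD}_{Y,x}\), and a partition into stationary sets. The analysis of ultrafilters rests on a version of the Moschovakis coding lemma, which is applied in inner models to compute a Hartogs number. It also draws on several theorems of \cite{Measurable}, concerning wellordered collection, the Ketonen order, atoms of filters, and the wellordering and extension of complete ultrafilters and filters.

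Three changes make this machinery unnecessary.
\begin{itemize}
\item The undefinability theorem follows from counting the orbits of a family of injections (Theorem \ref{thm:orbits}).
\item The theory of complete ultrafilters is replaced by three direct lemmas on families of sets of ordinals (Section \ref{sec:centered}). These produce only families with the finite intersection property, which turns out to be enough.
\item At the even levels there is no need to count ultrafilters. It suffices to label them by subsets of \(V_{\epsilon+1}\) (Proposition \ref{prp:labels}). The Hartogs number is computed afterwards, as a consequence, so the coding lemma drops out.
\end{itemize}

Several ingredients are borrowed, and we include their proofs. Lemma \ref{lma:periodicity} is due to Goldberg and Schlutzenberg \cite{Periodicity,Even}. Lemma \ref{lma:reflection} is a weak form of the almost supercompactness of \cite{Measurable}, which builds on work of Asper\'o. Lemma \ref{lma:prewellorder} adapts Kunen's method of wellordering measures under determinacy. Lemmas \ref{lma:fip} and \ref{lma:few} are modeled on the Ketonen order and saturation arguments of \cite{Measurable}. From \cite{Continuum} we take Lemma \ref{lma:limit}, the use of extenders, the idea of factoring out a short extender, the use of ranges of embeddings to describe ultrafilters, the argument with \(\omega\)-closed unbounded sets in Section \ref{sec:hartogs}, and the last step of Section \ref{sec:odd}.

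\section{Background: limit levels and reflection}
We work in NBG without Choice and fix a nontrivial elementary \(j:V\to V\). ``Definable'' always means first-order definable over \((V,\in)\), without reference to \(j\). Let \(\lambda=\sup_{n<\omega}j^n(\crit(j))\), so that \(\crit(j)<\lambda=j(\lambda)\).

For infinite \(\alpha\), we identify \(V_\alpha\times V_\alpha\) with \(V_\alpha\) by the Quine--Rosser pairing function. Every ordinal below \(\theta_\alpha\) is then the length of a prewellorder coded in \(V_\alpha\). Hence \(\theta_\alpha\leq^* V_\alpha\) and \(\theta_\alpha<\theta_{\alpha+1}\), which accounts for the final clause of (2). Recall also that \(\eta^+\leq^* P(\eta)\) for infinite \(\eta\).

\begin{lma}\label{lma:limit}
If \(\gamma\) is a limit ordinal, then \(\theta_\gamma\) is a strong limit cardinal and \(\theta_{\gamma+1}\leq^* P(\theta_\gamma)\).
\end{lma}
\begin{proof}
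If \(\eta<\theta_\gamma\), then \(P(\eta)\leq^* V_{\alpha}\) for some \(\alpha<\gamma\), so \(\theta_\gamma\nleq^* P(\eta)\). Now let \(f\) map \(V_\gamma\) onto an ordinal \(\nu\). Assign to \(\xi<\nu\) the least \(\alpha\) with \(\xi\in f[V_\alpha]\), together with the position of \(\xi\) in \(f[V_\alpha]\). This injects \(\nu\) into \(\gamma\times\theta_\gamma\). Since \(\gamma\leq\theta_\gamma\), it follows that \(\theta_{\gamma+1}\leq\theta_\gamma^+\leq^*P(\theta_\gamma)\).
\end{proof}

\begin{lma}\label{lma:reflection}
There is an ordinal \(\kappa\) such that for every ordinal \(\beta\) and every \(p\in V_\beta\), there is an elementary \(\pi:V_{\bar\beta}\to V_\beta\) with \(\bar\beta<\kappa\) and \(p\in\ran(\pi)\).
\end{lma}
\begin{proof}
Call \(\beta\) \emph{new over \(\nu\)} if some \(p\in V_\beta\) lies in the range of no elementary \(\pi:V_{\bar\beta}\to V_\beta\) with \(\bar\beta\leq\nu\). Recursively, let \(\beta_\alpha\) be the least ordinal that is new over \(\sup_{\xi<\alpha}\beta_\xi\), for as long as there is one. It suffices to show that this recursion halts.

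Let \(c=\crit(j)\), and suppose \(\beta_c\) is defined, with witness \(p\). Then \(j(\beta_c)=\beta_{j(c)}\), and \(j(p)\) witnesses that this ordinal is new over \(\sup_{\xi<j(c)}\beta_\xi\geq\beta_c\). But \(j(p)\) lies in the range of \(j\res V_{\beta_c}\), a contradiction.
\end{proof}

Let \(\kappa\) be the least limit ordinal with this property, so that \(j(\kappa)=\kappa\). By Lemma \ref{lma:limit}, the main theorem reduces to the following statement.

\begin{thm}\label{thm:main}
If \(\epsilon\geq\max(\lambda,\kappa+\omega)\) is even, then \(\theta_{\epsilon+2}\) is a strong limit cardinal and \(\theta_{\epsilon+3}\leq^* P(\theta_{\epsilon+2})\).
\end{thm}

The least counterexample would be definable from \(\lambda\), and so fixed by \(j\). We therefore fix, for the rest of the proof, an even \(\epsilon\geq\max(\lambda,\kappa+\omega)\) such that \(j(\epsilon)=\epsilon\), and set
\[X=V_{\epsilon+1},\qquad \Theta=\theta_{\epsilon+2}=\aleph^*(X),\qquad \beta=\Theta+\omega.\]
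All three are fixed by \(j\). The two halves of Theorem \ref{thm:main} are Theorems \ref{thm:even} and \ref{thm:odd}.

\section{Periodicity and undefinability}
Parity enters the proof only through the following lemma.

\begin{lma}[Goldberg, Schlutzenberg]\label{lma:periodicity}
For each even \(\alpha\), there is a family \(\langle e_x:x\in V_{\alpha+1}\rangle\) of functions from \(V_{\alpha+1}\) to itself, definable from \(\alpha\), with the following property. If \(\gamma>\alpha\) is a limit ordinal and \(k:V_\gamma\to V_\gamma\) is elementary with \(k(\alpha)=\alpha\), then \(k\res V_{\alpha+1}=e_x\) for some \(x\).
\end{lma}
\begin{proof}
By recursion on even \(\alpha\), we associate to each function \(l:V_\alpha\to V_\alpha\) a function \(l^+:V_{\alpha+1}\to V_{\alpha+1}\), in such a way that \(k\res V_{\alpha+1}=(k\res V_\alpha)^+\) for every \(k\) as above. We then let \(e_x=l^+\) if \(x\) is the graph of \(l\), and let \(e_x\) be the identity otherwise. The definitions will be absolute to \(V_\gamma\).

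For limit \(\alpha\), take \(l^+(A)=\bigcup_{\xi<\alpha}l(A\cap V_\xi)\).

To pass from \(\alpha\) to \(\alpha+2\), regard each \(b\in V_{\alpha+2}\) as a binary relation on \(V_{\alpha+1}\), and let \([b]=\{b_x:x\in V_{\alpha+1}\}\) be the set of its sections. For \(A\subseteq V_{\alpha+2}\), put
\[l^+(A)=\bigcup\{[l(b)]:b\in V_{\alpha+2},\ [b]\subseteq A\}.\]
Suppose \(k\) fixes \(\alpha+2\), and hence \(\alpha\). Clearly \((k\res V_{\alpha+2})^+(A)\subseteq k(A)\). Conversely, given \(a\in k(A)\), let \(S=\{e_x^{-1}[a]:x\in V_{\alpha+1}\}\). Then \(k(S)=\{e_x^{-1}[k(a)]:x\in V_{\alpha+1}\}\), and this set contains \(a\) because some \(e_x\) is \(k\res V_{\alpha+1}\). So \(a\in k(S\cap A)\). Since \(\emptyset\neq S\cap A\leq^*V_{\alpha+1}\), we have \(S\cap A=[b]\) for some \(b\), and then \(a\in[k(b)]\).
\end{proof}

From now on, \(\langle e_x:x\in X\rangle\) is the family associated to \(\epsilon\).

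Let \(Y\) be either \(X\) or \(X\times P(\Theta)\). In both cases \(j(Y)=Y\) and \(Y^{<\omega}\leq^* Y\). Define
\[H(Y)=\{j(f)(y): f\text{ is a function on }Y\text{ and }y\in Y\}.\]
This class includes \(\ran(j)\cup Y\). Moreover, \emph{any set definable from elements of \(H(Y)\) belongs to \(H(Y)\)}. Indeed, suppose \(b\) is defined from \(j(f_1)(y_1),\dots,j(f_n)(y_n)\). Let \(f(z_1,\dots,z_n)\) be the set defined by the same formula from \(f_1(z_1),\dots,f_n(z_n)\), or \(\emptyset\) if there is none. Then \(b=j(f)(y_1,\dots,y_n)\), and we may compose \(f\) with a surjection from \(Y\) onto \(Y^n\).

We write \(H=H(X)\). Note that \(H\) is the union of the sets \(j(S)\) with \(S\leq^* X\), and that \(H\cup P(\Theta)\subseteq H(X\times P(\Theta))\).

\begin{lma}\label{lma:hull}
The class \(H\) contains \(j\res X\), every subset of \(X\), and every ordinal below \(\theta_{\epsilon+3}\).
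\end{lma}
\begin{proof}
By Lemma \ref{lma:periodicity}, \(j\res X=e_x\) for some \(x\in X\), so \(j\res X\in H\). If \(A\subseteq X\), then \(A=(j\res X)^{-1}[j(A)]\in H\). If \(\xi<\theta_{\epsilon+3}\), let \(g\) map \(P(X)\) onto \(\xi+1\). Then \(j(g)\) maps \(P(X)\) onto \(j(\xi)+1\), so \(\xi=j(g)(A)\in H\) for some \(A\subseteq X\).
\end{proof}

\begin{thm}\label{thm:orbits}
If \(\delta\) is an ordinal with \(j(\delta)=\delta\) and \(j\res\delta\in H(Y)\), then \(\delta\leq^* Y\). In particular, \(j[\Theta]\notin H\).
\end{thm}
\begin{proof}
Write \(j\res\delta=j(f)(y_0)\). We may assume that every value of \(f\) is an injection from \(\delta\) to \(\delta\). Let \(\sim\) be the equivalence relation on \(\delta\) generated by the graphs of these injections, and let \(T\) be the set of least elements of its classes. Every ordinal below \(\delta\) is reached from an element of \(T\) by applying finitely many of the maps \(f(y)\) and their inverses. Thus \(\delta\leq^* T\times(2\times Y)^{<\omega}\). Since \(\crit(j)\leq^* Y\), it suffices to show that \(\ot(T)\leq\crit(j)\).

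Let \(\approx\) denote \(j(\sim)\). As \(j\res\delta\) is one of the generators of \(\approx\), we have \(\alpha\approx j(\alpha)\) for all \(\alpha<\delta\). Given \(\alpha\in j(T)\), take \(t\in T\) with \(t\sim\alpha\). Then \(j(t)\approx j(\alpha)\approx\alpha\). Both \(j(t)\) and \(\alpha\) are least in their \(\approx\)-class, so \(\alpha=j(t)\). Hence \(j(T)=j[T]\). It follows that \(j\) maps \(\ot(T)\) onto \(j(\ot(T))\), and so \(\ot(T)\leq\crit(j)\).

The last assertion holds because \(j\res\Theta\) is the increasing enumeration of \(j[\Theta]\) and \(\Theta\nleq^* X\).
\end{proof}

We also need the usual extender construction, but only for sets of ordinals. Suppose \(\tau\) is an infinite cardinal and \(\delta\) is an ordinal fixed by \(j\). Let \(\Pbd(\tau)\) be the set of bounded subsets of \(\tau\), and let
\[Z(\tau,\delta)=\bigcup\{j(S):S\subseteq\delta,\ |S|<\tau\}.\]
For \(A\subseteq\delta\), let \(i_{\tau,\delta}(A)\) be the image of \(j(A)\cap Z(\tau,\delta)\) under the transitive collapse of \(Z(\tau,\delta)\).

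\begin{lma}\label{lma:extender}
The function \(i_{\tau,\delta}\) is definable from \(\delta\) and \(j\res\Pbd(\tau)\). If \(Z(\tau,\delta)=\delta\), then so is \(j\res\delta\).
\end{lma}
\begin{proof}
The elements of \(Z(\tau,\delta)\) are the ordinals \(j(h)(\xi)\), where \(h:\nu\to\delta\) for some \(\nu<\tau\) and \(\xi<j(\nu)\). Using G\"odel pairing,
\begin{align*}
j(h)(\xi)\leq j(h')(\xi')&\iff\langle\xi,\xi'\rangle\in j(\{\langle a,a'\rangle:h(a)\leq h'(a')\}),\\
j(h)(\xi)\in j(A)&\iff\xi\in j(h^{-1}[A]).
\end{align*}
On the right, \(j\) is applied only to bounded subsets of \(\tau\). The first line defines a prewellorder of the pairs \((h,\xi)\), and \(i_{\tau,\delta}(A)\) is the set of ranks of the pairs satisfying the second line. If \(Z(\tau,\delta)=\delta\), then \(i_{\tau,\delta}(\{\alpha\})=\{j(\alpha)\}\) for all \(\alpha<\delta\).
\end{proof}

\section{Centered families}\label{sec:centered}
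Call a set \(S\) \emph{small} if \(S\leq^* V_\kappa\). A family \(F\subseteq P(\Theta)\) is \emph{centered} if every small subfamily of \(F\) has a common element. No closure under intersections is required.

\begin{lma}\label{lma:prewellorder}
There is a prewellorder of the centered families such that whenever \(F\) and \(F'\) have the same rank, \(F\cup F'\) has the finite intersection property.
\end{lma}
\begin{proof}
Take an elementary \(\pi:V_{\bar\beta}\to V_\beta\) with \(\bar\beta<\kappa\) and \(\kappa,\Theta\in\ran(\pi)\). Suppose \(F\) is centered in the sense of \(V_{\bar\beta}\), with the preimages of \(\kappa\) and \(\Theta\) as parameters. Then \(\pi(F)\) is centered and \(\pi[F]\) is a small subfamily of it. Order such families \(F\) according to the ordinal \(\min\bigcap\pi[F]\).

If \(F\) and \(F'\) yield the same ordinal, then any finitely many sets in \(F\cup F'\) have images with a common element, and so they have a common element themselves. The prewellorder belongs to \(V_{\bar\beta}\), since \(\bar\beta\) is a limit ordinal. Its image under \(\pi\) is as required.
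\end{proof}

Let \(\mathcal E\) be the set of elementary \(k:V_\beta\to V_\beta\), including the identity, that fix \(\kappa\) and \(\epsilon\). Every such \(k\) also fixes \(X\) and \(\Theta\). For a set \(D\) of centered families and \(F\in D\), let
\[\mathcal E(D,F)=\{k\in\mathcal E:k(D)=D\text{ and }F\in\ran(k)\}.\]

\begin{lma}\label{lma:fip}
Every centered family \(F\) belongs to an ordinal definable set \(D\) of centered families such that
\[F\cup\{k[\Theta]:k\in\mathcal E(D,F)\}\tag{\(*\)}\]
has the finite intersection property.
\end{lma}
\begin{proof}
Let \(D\) be the set of counterexamples, and suppose \(D\neq\emptyset\). Since \(D\) is itself ordinal definable, \((*)\) lacks the finite intersection property for every \(F\in D\). By Lemma \ref{lma:reflection}, there is a small \(\sigma\prec V_{\beta+\omega}\) containing \(D\), \(\mathcal E\) and \(\Theta\).

We first find a small \(\mathcal T\subseteq P(\Theta)\) such that \(\sigma\cap P(\Theta)\subseteq\mathcal T\) and \(k(\mathcal T)\subseteq\mathcal T\) for all \(k\in\sigma\cap\mathcal E\). Write \(\sigma\cap\mathcal E=\{k_x:x\in V_\kappa\}\), and let \(t_0\) map \(V_\kappa\) onto \(\sigma\cap P(\Theta)\). Define \(t_{n+1}:V_\kappa\to P(\Theta)\) by
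\[t_{n+1}(\langle x,y\rangle)=k_x(t_n)(y).\]
Then \(\mathcal T=\bigcup_{n<\omega}\ran(t_n)\) is small, and \(k_x(\mathcal T)=\bigcup_{n<\omega}\ran(k_x(t_n))\subseteq\mathcal T\).

For centered \(F\), let \(\zeta(F)=\min\bigcap(F\cap\mathcal T)\). Choose \(F\in D\cap\sigma\) with \(\zeta=\zeta(F)\) as small as possible. Suppose \(k\in\mathcal E(D,F)\cap\sigma\), say \(F=k(F')\). Then \(F'\in D\cap\sigma\), so \(\zeta\leq\zeta(F')\). Therefore
\[\zeta\leq k(\zeta)\leq k(\zeta(F'))=\min\bigcap(F\cap k(\mathcal T))\leq\min\bigcap(F\cap\mathcal T)=\zeta.\]
So \(\zeta=k(\zeta)\in k[\Theta]\). Also \(\zeta\) belongs to every set in \(F\cap\sigma\). But by elementarity, \(\sigma\) contains finitely many members of \(F\) and of \(\mathcal E(D,F)\) witnessing that \((*)\) lacks the finite intersection property. This is a contradiction.
\end{proof}

Given also a surjection \(\varphi:X\to\eta\), where \(\eta<\Theta\), let
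\[\mathcal G(D,F,\varphi)=\{k[\Theta]\cap\eta:k\in\mathcal E(D,F)\text{ and }\varphi\in\ran(k)\}.\]

\begin{lma}\label{lma:few}
Suppose \(D\) is ordinal definable, and let \(\Phi\) be the set of proper filters on \(\Theta\) that include \(\mathcal G(D,F,\varphi)\). Then \(\lambda\nleq^*\Phi\).
\end{lma}
\begin{proof}
Otherwise, let \(D\) be least in the canonical wellorder of OD such that the lemma fails for some \(F\) and \(\varphi\), and fix such \(F\) and \(\varphi\). Then \(j(D)=D\). Let \(\mathcal G=\mathcal G(D,F,\varphi)\). The embedding \(j\res V_\beta\) witnesses that the set \(R=j[\Theta]\cap j(\eta)\) belongs to \(\mathcal G(D,j(F),j(\varphi))=j(\mathcal G)\). So every filter in \(j(\Phi)\) contains \(R\).

We claim that \(j(\Phi)=j[\Phi]\). Given \(G\in j(\Phi)\), let \(G'=\{A\subseteq\Theta:j(A)\in G\}\). Then \(G'\in\Phi\), so both \(G\) and \(j(G')\) contain \(R\). For any \(B\subseteq\Theta\), setting \(A=j^{-1}[B]\), we have \(B\cap R=j(A)\cap R\). Hence
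\[B\in G\iff j(A)\in G\iff A\in G'\iff j(A)\in j(G')\iff B\in j(G').\]
Thus \(G=j(G')\), which proves the claim.

If \(g\) maps \(\Phi\) onto \(\lambda\), then \(\lambda=j(g)[j(\Phi)]=j(g)[j[\Phi]]=j[\lambda]\). This is absurd, since \(\crit(j)<\lambda\).
\end{proof}

\section{The ultrafilters derived from \(j\)}\label{sec:derived}
For \(\xi<\Theta\), let \(E_\xi=\{A\subseteq\Theta:\xi\in j(A)\}\). These ultrafilters need not be centered, but they become so once a short initial segment of \(j\) is applied to them.

Let \(\tau=\theta_{\kappa+2}\), \(Z=Z(\tau,\Theta)\), and \(i=i_{\tau,\Theta}\). Since \(j[\Theta]\subseteq Z\subseteq\Theta\), the map \(i\) is an injective Boolean homomorphism from \(P(\Theta)\) to itself. Also \(i(\eta)\subseteq j(\eta)\) for all \(\eta<\Theta\).

The set \(Q\) of all functions from \(\Pbd(\tau)\) to itself satisfies \(Q\leq^*V_{\kappa+4}\leq^* X\). Hence \(j\res\Pbd(\tau)\in Q=j(Q)\subseteq H\), and so \(i\in H\) by Lemma \ref{lma:extender}.

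\begin{lma}\label{lma:centered}
For all \(\xi<\Theta\), the family \(i[E_\xi]\) is centered.
\end{lma}
\begin{proof}
As \(i\) is injective, it suffices to consider a family \(\langle A_x:x\in V_\kappa\rangle\) of sets in \(E_\xi\) and show that the sets \(i(A_x)\) have a common element. For \(\alpha<\Theta\), let \(h(\alpha)\) be the least ordinal that belongs to exactly the same sets \(A_x\) as \(\alpha\) does. The range of \(h\) injects into \(V_{\kappa+1}\), so it has cardinality less than \(\tau\). Hence \(j(h)(\xi)\in Z\). For each \(x\) we have \(h[A_x]\subseteq A_x\) and \(\xi\in j(A_x)\), so \(j(h)(\xi)\in j(A_x)\). The image of \(j(h)(\xi)\) under the collapse of \(Z\) therefore belongs to every \(i(A_x)\).
\end{proof}

Let \(\mathcal U\) be the set of ultrafilters \(U\) on \(\Theta\) such that \(i[U]\) is centered. For \(0<\eta<\Theta\), let \(\mathcal U_\eta=\{U\in\mathcal U:\eta\in U\}\). Thus \(E_\xi\in\mathcal U_\eta\) whenever \(\xi<j(\eta)\).

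If \(w\) is a prewellorder as in Lemma \ref{lma:prewellorder}, then so is \(j(w)\), and \(j(w)\in H\). For distinct \(U,U'\in\mathcal U\), the families \(i[U]\) and \(i[U']\) contain complementary sets, so they have different ranks in \(j(w)\). Comparing these ranks gives a wellorder of \(\mathcal U\) that belongs to \(H\). We fix this wellorder.

\begin{prp}\label{prp:labels}
If \(0<\eta<\Theta\), then \(H\) contains an injection from \(\mathcal U_\eta\) into \(P(X)\).
\end{prp}
\begin{proof}
Fix a surjection \(\varphi:X\to j(\eta)\) in \(\ran(j)\). For \(U\in\mathcal U_\eta\), let \(D_U\) be the OD-least set given by Lemma \ref{lma:fip} for the family \(i[U]\), and let
\[\mathcal G_U=\mathcal G(D_U,i[U],\varphi).\]
Since \(i[U]\) contains the subset \(i(\eta)\) of \(j(\eta)\), the family \(i[U]\cup\mathcal G_U\) has the finite intersection property. The filter it generates determines \(U\), which is its preimage under \(i\). So by Lemma \ref{lma:few}, the set \(\{U'\in\mathcal U_\eta:\mathcal G_{U'}=\mathcal G_U\}\) has ordertype less than \(\lambda\). Let \(n_U<\lambda\) be the position of \(U\) in this set.

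Next, suppose \(k\in\mathcal E\) and \(\varphi=k(\bar\varphi)\). Then \(\bar\varphi\) maps \(X\) onto an ordinal \(\bar\eta\) with \(k(\bar\eta)=j(\eta)\), and so
\[k[\Theta]\cap j(\eta)=k[\bar\eta]=\varphi[k[X]].\]
By Lemma \ref{lma:periodicity}, every member of \(\mathcal G_U\) is therefore of the form \(\varphi[e_x[X]]\) for some \(x\in X\). Hence \(\mathcal G_U\) is determined by the set
\[a_U=\{x\in X:\varphi[e_x[X]]\in\mathcal G_U\}.\]

It follows that \(U\mapsto(a_U,n_U)\) is an injection from \(\mathcal U_\eta\) into \(P(X)\times\lambda\). It is definable from \(i\), \(\varphi\), the wellorder of \(\mathcal U\), \(\eta\), and \(\epsilon\), all of which belong to \(H\). Since \(\lambda\subseteq X\), pairing turns it into an injection into \(P(X)\).
\end{proof}

\section{The even levels}
\begin{prp}\label{prp:power}
For all \(\eta<\Theta\), \(j\res P(\eta)\in H\).
\end{prp}
\begin{proof}
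We may assume \(\eta>0\). Fix an injection \(u:\mathcal U_\eta\to P(X)\) and a surjection \(\varphi:X\to j(\eta)\), both in \(H\). The set
\[B=\{\langle x,y\rangle: x\in X\text{ and }y\in u(E_{\varphi(x)})\}\]
is a subset of \(X\), so it belongs to \(H\) by Lemma \ref{lma:hull}. The sequence \(\langle E_\xi:\xi<j(\eta)\rangle\) is definable from \(B\), \(u\) and \(\varphi\), so it too belongs to \(H\). Finally, \(j(A)=\{\xi<j(\eta):A\in E_\xi\}\) for all \(A\subseteq\eta\).
\end{proof}

\begin{thm}\label{thm:even}
\(\Theta\) is a strong limit cardinal.
\end{thm}
\begin{proof}
If \(\eta<\Theta\) and \(f\) maps \(P(\eta)\) onto \(\Theta\), then \(j[\Theta]=j(f)[j[P(\eta)]]\) belongs to \(H\) by Proposition \ref{prp:power}. This contradicts Theorem \ref{thm:orbits}.
\end{proof}

\section{The Hartogs number of \(V_{\epsilon+2}\)}\label{sec:hartogs}
For the odd levels, we need to know that each \(\mathcal U_\eta\) has ordertype less than \(\Theta\). This follows from Proposition \ref{prp:labels} and the next result.

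\begin{prp}\label{prp:hartogs}
There is no injection from \(\Theta\) into \(P(X)\).
\end{prp}
\begin{proof}
Suppose \(\langle A_\alpha:\alpha<\Theta\rangle\) is injective, and let \(\langle B_\xi:\xi<\Theta\rangle\) be its image under \(j\). For \(\xi<\Theta\), define a partial function \(g_\xi\) from \(X\) to \(\Theta\) by
\[g_\xi(x)=\alpha\iff A_\alpha=e_x^{-1}[B_\xi],\]
and let \(S_\xi=\ran(g_\xi)\). If \(e_x=j\res X\), then \(e_x^{-1}[j(B_\xi)]=B_\xi\), and so \(j(g_\xi)(x)=\xi\). Thus \(\xi\in j(S_\xi)\) for all \(\xi<\Theta\). We will show that \(j[\Theta]\in H\), contrary to Theorem \ref{thm:orbits}.

Suppose first that the ordertypes of the sets \(S_\xi\) are bounded by some infinite \(\eta<\Theta\). Then \(Z(\eta^+,\Theta)=\Theta\). By Theorem \ref{thm:even}, \(\eta^+<\Theta\), so \(j\res P(\eta^+)\in H\) by Proposition \ref{prp:power}. Lemma \ref{lma:extender} now yields \(j[\Theta]\in H\).

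Suppose instead that these ordertypes are unbounded in \(\Theta\). From the functions \(g_\xi\) we then obtain a sequence \(\langle\varphi_\eta:0<\eta<\Theta\rangle\) of surjections \(\varphi_\eta:X\to\eta\). In particular \(\cf(\Theta)>\omega\), since otherwise \(\Theta\leq^*\omega\times X\leq^*X\). So any two \(\omega\)-closed unbounded subsets of \(\Theta\) have unbounded intersection. Note that \(j[\Theta]\) is \(\omega\)-closed and unbounded.

Let \(\langle\psi_\gamma:0<\gamma<\Theta\rangle\) be the image of this sequence under \(j\), and let \(R_\gamma=\psi_\gamma[j[X]]\). The sequence of sets \(R_\gamma\) belongs to \(H\). If \(\gamma=j(\eta)\), then \(R_\gamma=j[\eta]=j[\Theta]\cap\gamma\). Therefore \(\alpha\in j[\Theta]\) if and only if \(\alpha\in R_\gamma\) for all \(\gamma\) in some \(\omega\)-closed unbounded subset of \(\Theta\). Again \(j[\Theta]\in H\).
\end{proof}

\section{The odd levels}\label{sec:odd}
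\begin{thm}\label{thm:odd}
\(\theta_{\epsilon+3}\leq^* P(\Theta)\).
\end{thm}
\begin{proof}
Let \(Y=X\times P(\Theta)\) and \(\delta=\theta_{\epsilon+3}\), so \(j(\delta)=\delta\). For \(\xi<\Theta\), let \(s(\xi)\) be the position of \(E_\xi\) in the wellordered set \(\mathcal U_{\xi+1}\). By Propositions \ref{prp:labels} and \ref{prp:hartogs}, \(s(\xi)<\Theta\). So \(s\) is coded by a subset of \(\Theta\), and \(s\in H(Y)\). The sequence \(\langle E_\xi:\xi<\Theta\rangle\) is definable from \(s\) and the wellorder of \(\mathcal U\). Hence \(j\res P(\Theta)\in H(Y)\).

By Lemma \ref{lma:hull}, every ordinal below \(\delta\) belongs to \(j(S)\) for some \(S\subseteq\delta\) with \(S\leq^* X\), and any such \(S\) has cardinality less than \(\Theta\). That is, \(Z(\Theta,\delta)=\delta\). By Lemma \ref{lma:extender}, \(j\res\delta\in H(Y)\). Theorem \ref{thm:orbits} therefore provides a surjection \(f:X\times P(\Theta)\to\delta\).

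For each \(A\subseteq\Theta\), the set \(f[X\times\{A\}]\) has ordertype less than \(\Theta\). Sending \((\alpha,A)\) to its \(\alpha\)-th element, when there is one, shows that \(\delta\leq^*\Theta\times P(\Theta)\leq^*P(\Theta)\).
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and with it the main theorem.

\section{Remarks and questions}
Goldberg's results \cite[Sections 8 and 9]{Continuum} are stated for all even ordinals \(\epsilon\geq\kappa'\), where \(\kappa'\) is a rank reflecting cardinal at or above a rank Berkeley cardinal. The proof above covers this range as well.

Let \(\lambda\) be the least rank Berkeley cardinal. Our argument uses only finitely many instances of the elementarity of \(j\). So one may take for \(j\) an elementary embedding of a sufficiently large and sufficiently correct \(V_\gamma\) into itself, with critical point below \(\lambda\). Being definable, \(\lambda\), \(\kappa\), and the least counterexample to Theorem \ref{thm:main} are fixed by \(j\). Moreover, the recursion in Lemma \ref{lma:reflection} halts at some stage \(\ell<\lambda\), and each limit rank of the cumulative hierarchy correctly computes the terms it contains. Reflecting below \(\kappa'\) the statement that there is no largest ordinal and \((\sup_{\alpha<\ell}\beta_\alpha)+\omega\cdot2\) exists, we obtain \(\kappa+\omega<\kappa'\).

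We have not reproved the auxiliary results of \cite{Continuum} in their full generality. For instance, the Hartogs number of \(V_{\epsilon+2}\) is computed there from just an embedding of \(V_{\epsilon+3}\). The following questions from that paper are also not answered by our argument.

\begin{qst}
For large even \(\epsilon\), must \(\theta_{\epsilon+1}\) be the successor of \(\theta_\epsilon\)? Must \(P(\eta)\leq^* V_{\epsilon+1}\) hold for all \(\eta<\theta_{\epsilon+2}\)?
\end{qst}

\begin{qst}
Is \(\theta_{\lambda+2}\) a strong limit cardinal whenever \(\lambda\) is rank Berkeley?
\end{qst}

For the second question, the obstacle in the present proof is the requirement \(\epsilon\geq\kappa+\omega\), which is used in Section \ref{sec:derived} to place \(i\) in \(H\).

\end{document}
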